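\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[Rigid modules, gradings and a conjecture of Auslander and Reiten]{Rigid modules, gradings and ascent of\\ a conjecture of Auslander and Reiten}
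\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Auslander--Reiten conjecture for a graded ring whose degree zero part is an arbitrary Noetherian local ring $B$. We show that the conjecture holds at the homogeneous maximal ideal exactly when it holds for $B$, in each of three cases: flat extensions with Golod fibre, idealizations of modules of finite projective dimension, and quotients of polynomial rings of projective dimension at most two. It follows that, for a complete local ring $B$ and an ideal $I$ with $\pd_B(B/I)\le 2$, the conjecture holds for $B$ if and only if it holds for $B/I$. The proofs use the fact that a rigid module acquires a grading after a flat extension of $B$.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and $B$ is a local ring with maximal ideal $\fn$ and residue field $k$. Modules over rings are finitely generated, but no such restriction is placed on complexes or DG modules. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$.

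Huneke and Wiegand \cite{HW} conjectured, in equivalent form, that rigid torsion-free modules over one-dimensional Gorenstein local domains are free. Celikbas, Le, Matsui and Sadeghi \cite{CLMS} confirmed this for two-periodic modules. The general statement was recently disproved by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}. These examples do not contradict the older conjecture behind it:

\begin{conj}[Auslander--Reiten \cite{AR}]\label{ARC}
If $M$ is a $B$-module with $\Ext^i_B(M,M\oplus B)=0$ for all $i\ge1$, then $M$ is free.
\end{conj}

We say that $B$ \emph{satisfies} (AR) if Conjecture \ref{ARC} holds over $B$. Counterexamples over noncommutative Artin algebras have now been announced \cite{OAI}. It is therefore natural to ask which constructions of commutative rings preserve (AR).

The property is known for complete intersections \cite{ADS}, for Golod rings and rings of small codepth \cite{AINS}, and for Cohen--Macaulay normal rings \cite{KOT}. It is also known for graded modules over reduced Gorenstein graded algebras \cite{Ly}. These results all restrict the singularities of the ring. Much less is known relative to a base about which nothing but (AR) is assumed. The lifting theorem of Auslander, Ding and Solberg \cite{ADS} handles quotients by regular sequences, and Kumashiro \cite{Ku} treated certain powers of complete intersection ideals and determinantal ideals over a Gorenstein base. Our main theorem allows any base.

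\begin{thm}\label{main}
Let $R=\bigoplus_{i\ge0}R_i$ be a graded ring with $R_0=B$, and set $\fM=\fn+R_+$. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $R$ is flat over $B$, and $R/\fn R$ is Golod or a complete intersection.
\item $R=B\ltimes W$, where $W$ is a $B$-module of finite projective dimension placed in degree one.
\item $R=P/J$, where $P$ is a polynomial ring over $B$ on variables of positive degree, $J$ is a homogeneous ideal, and $\pd_P(R)\le2$.
\end{enumerate}
Then $R_{\fM}$ satisfies {\rm(AR)} if and only if $B$ does.
\end{thm}

Here $B$ need not be Cohen--Macaulay, complete or equicharacteristic. The family in (i) need not be constant, and in (ii) and (iii) it need not be flat. Theorem \ref{main} is a special case of Theorem \ref{general}, whose hypothesis concerns only a homotopy fibre. By specializing from generic ideals, we deduce a statement with no grading in it.

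\begin{thm}\label{quot}
Assume $B$ is complete, and let $I$ be a proper ideal of one of the following kinds:
\begin{enumerate}[\rm(i)]
\item $\pd_B(B/I)\le 2$.
\item $I$ is generated by the maximal minors of a $p\times q$ matrix, where $p\le q$, and $I$ has grade $q-p+1$. This includes every power of an ideal generated by a regular sequence.
\end{enumerate}
Then $B/I$ satisfies {\rm(AR)} if and only if $B$ does.
\end{thm}

These theorems fall short of deciding Conjecture \ref{ARC}, even for Gorenstein rings. Remark \ref{limits} identifies where the method stops.

In Section 2 we put a grading on a rigid module. In Section 3 we show that the generators of its minimal free resolution lie in finitely many internal degrees. In Section 4 an induction on these degrees transfers the vanishing of Ext to $B$, and the theorems follow. The appendix shows that the condition on hypersurfaces proposed in \cite[1.4]{CLMS} does not hold.

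\section{Gradings on rigid modules}

\begin{chunk}\label{setup}
From now on $R=\bigoplus_{i\ge0}R_i$ is a graded ring with $R_0=B$, and $\fM=\fn+R_+$. To distinguish the internal degree from the homological one, we call it the \emph{weight}. A complex of graded modules has \emph{bounded weights} if its homology is concentrated in finitely many weights. Such a complex may still have homology in infinitely many homological degrees. The phrase \emph{weights bounded below} is used in the same way. For graded objects, $\Hom$ and $\RHom$ denote the graded functors.

Suppose $B\to B'$ is flat and local, and $B'$ is complete with maximal ideal $\fn B'$. We then write
\[
R'=B'\otimes_BR\qquad\text{and}\qquad S'=\prod_{i\ge0}R'_i .
\]
The ring $S'$ is the completion of $R'$ at its homogeneous maximal ideal. It is faithfully flat over $R_{\fM}$ and over the completion of $R_{\fM}$.
\end{chunk}

Over a field of characteristic zero, Keller, Murfet and Van den Bergh \cite[6.1]{KMV} proved that rigid modules are gradable, using the Euler derivation. We follow their idea, but replace the derivation by a generic element of the multiplicative group. This works over any $B$, at the price of a base change.

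\begin{prop}\label{gradable}
There is a homomorphism $B\to B'$ as in \ref{setup} with the following property. If $S$ is $R_{\fM}$ or its completion, and $M$ is a rigid $S$-module, then $S'\otimes_SM\cong S'\otimes_{R'}L$ for some graded $R'$-module $L$.
\end{prop}

\begin{proof}
Rigidity is preserved by completion, so we may assume that $B$ is complete and $S=\prod_iR_i$. Let $s$ be an indeterminate. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, the localization of $B[\![s]\!]$ at $\fn B[\![s]\!]$ has a flat local extension $B'$ which is complete, has maximal ideal $\fn B'$, and has algebraically closed residue field $k'$. The image $q$ of $1+s$ in $k'$ is transcendental over $k$, and hence is not a root of unity.

Let $\sigma$ be the automorphism of $S[\![s]\!]$ that fixes $B[\![s]\!]$ and multiplies the component of weight $i$ by $(1+s)^i$. Let $M_\sigma$ be the module $M[\![s]\!]$ with scalars restricted along $\sigma$. Since $\sigma$ is the identity modulo $s$, there is an exact sequence
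\[
0\longrightarrow M_\sigma\xrightarrow{\ s\ }M_\sigma\longrightarrow M\longrightarrow0 .
\]
We have $\Ext^1_{S[\![s]\!]}(M[\![s]\!],M)\cong\Ext^1_S(M,M)=0$, so Nakayama's lemma gives $\Ext^1_{S[\![s]\!]}(M[\![s]\!],M_\sigma)=0$. The identity of $M$ therefore lifts to a map $M[\![s]\!]\to M_\sigma$. This map is bijective, because it is so modulo $s$ and $s$ is regular on $M_\sigma$.

Extending scalars along $S[\![s]\!]\to S'$, we obtain a $B'$-linear automorphism $\Phi$ of $M'=S'\otimes_SM$ such that
\begin{equation}\tag{\ref{gradable}.1}
\Phi(rm)=(1+s)^i\,r\,\Phi(m)\qquad\text{for all } r\in R'_i \text{ and } m\in M'.
\end{equation}
For each $n$, the quotient $M'/R'_{\ge n}M'$ is a finite $B'$-module on which $\Phi$ acts. The algebra that $\Phi$ generates there is finite over the complete ring $B'$, so it is a product of local rings. This splits $M'/R'_{\ge n}M'$ into generalized eigenspaces, indexed by elements $\lambda\in k'^{\times}$. The splittings are compatible as $n$ varies. By (\ref{gradable}.1), multiplication by $R'_i$ sends the $\lambda$-part into the $q^i\lambda$-part.

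As $M'=\varprojlim M'/R'_{\ge n}M'$, we may choose generators $m_1,\dots,m_\mu$ of $M'$ and elements $\lambda_j\in k'^{\times}$ such that $m_j$ lies in the $\lambda_j$-part of every one of these quotients. Fix representatives for the cosets of $q^{\ZZ}$ in $k'^{\times}$, and write $\lambda_j=q^{a_j}\rho_j$, where $\rho_j$ is a representative. Let $F=\bigoplus_jR'(-a_j)$, and let $Z$ be the kernel of the surjection $S'\otimes_{R'}F\to M'$ defined by the $m_j$.

Take a relation $\sum_{j}\sum_{i\ge0}r_{ij}m_j=0$ with $r_{ij}\in R'_i$. For each $\lambda$, the finite sum $\sum_{q^i\lambda_j=\lambda}r_{ij}m_j$ vanishes in every quotient $M'/R'_{\ge n}M'$, and hence in $M'$. It follows that $Z$ contains the homogeneous components of each of its elements. Thus $Z$ is the closure of the graded submodule $Z\cap F$. Submodules of $S'\otimes_{R'}F$ are closed, so $Z$ is generated by $Z\cap F$. We can take $L=F/(Z\cap F)$.
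\end{proof}

\section{Bounding the weights in a minimal free resolution}

\begin{chunk}\label{fibre}
Let $P=B[x_1,\dots,x_n]$, where $n\ge0$ and each $x_i$ has positive weight. Let $T$ be a graded $P$-algebra in nonnegative weights with $T_0=B$. Assume that $T$ is finite over $P$ and $\pd_P(T)<\infty$.

Choose a weight-graded semifree DG algebra resolution $\widetilde T\to T$ over $P$. The \emph{homotopy fibre} of $P\to T$ is the augmented DG $k$-algebra $K=k\otimes_P\widetilde T$. Its homology is the finite-dimensional algebra $\Tor^P(k,T)$. Any other DG algebra resolution by free $P$-modules gives a quasi-isomorphic algebra. We identify the derived categories of $\widetilde T$ and $T$, and set $K^{\vee}=\Hom_k(K,k)$.
\end{chunk}

The next condition is modeled on Takahashi's notion of a dominant local ring \cite{Ta}. It is imposed on a single object, the dual of $K$.

\begin{dfn}\label{adm}
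The fibre $K$ is \emph{dually dominant} if $k$ belongs to the thick subcategory generated by the twists of $K$ and $K^{\vee}$, in the derived category of weight-graded DG $K$-modules.

The ring $R$ is \emph{admissible} if $R=T/(f_1,\dots,f_c)$ for some $c\ge0$, where $P\to T$ is as in \ref{fibre} with dually dominant fibre, and $f_1,\dots,f_c$ is a homogeneous $T$-regular sequence of positive weights.
\end{dfn}

The choice $T=P$ is allowed, since then $K=k$. Admissibility is preserved by a base change $B\to B'$ as in \ref{setup}, because this only extends the ground field of $K$. If $R$ is admissible, then $\pd_P(R)<\infty$. Hence $R$ has finite flat dimension over $B$, and every $R_i$ has finite projective dimension over $B$.

\begin{chunk}\label{sqzero}
Suppose that $K$ is quasi-isomorphic, as an augmented weight-graded DG algebra, to $E=k\ltimes V$ with zero differential, and that $\dim_kV\ge2$. Then $K$ is dually dominant.

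Indeed, the kernel of the natural surjection $E\otimes_kV^{\vee}\to E^{\vee}$ is the kernel of the evaluation map $V\otimes_kV^{\vee}\to k$. It is nonzero and killed by $V$. So it is a nonzero direct sum of shifts and twists of $k$.
\end{chunk}

\begin{prop}\label{examples}
The ring $R$ is admissible in each of the three cases of Theorem \ref{main}. It is also admissible if it is finite and flat over $B$, and $k$ is a direct summand of a syzygy of the canonical module of $R/\fn R$.
\end{prop}

\begin{proof}
(i) Set $A=R/\fn R$. Lift a minimal homogeneous set of algebra generators of $A$ to get a surjection $P\to R$. By flatness, the minimal $P$-free resolution of $R$ reduces modulo $\fn$ to the minimal $P/\fn P$-free resolution of $A$. So $\pd_P(R)<\infty$, and $K$ is quasi-isomorphic to the Koszul complex of $A$.

If $A$ is a complete intersection, then flatness shows that $R$ is the quotient of $P$ by a homogeneous regular sequence, and we take $T=P$.

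Otherwise $A$ is Golod, and $V=\hh_{\ge1}(K)$ has dimension at least two. A theorem of Avramov \cite[2.3]{Av} gives $K\simeq k\ltimes V$. To see that weights can be respected, transfer the product of $K$ to a weight-graded minimal $A_\infty$-structure on $k\oplus V$. The bar construction is then the tensor coalgebra on the suspension of $V$, and its homology has Poincar\'e series $\mathrm{P}^A_k(t)/(1+t)^n$. The Golod equality says that this is also the series of the tensor coalgebra itself. So the bar differential vanishes, and with it all the operations on $V$. Now apply \ref{sqzero} with $T=R$.

(ii) If $W=0$ or $W\cong B$, then $R$ is $B$ or $B[x]/(x^2)$, and both are admissible. Otherwise take $P=B$ and $T=R$, and let $F$ be the minimal free resolution of $W$. Then $B\ltimes F$ is a DG algebra resolution of $R$, so $K\simeq k\ltimes(k\otimes_BF)$. The total rank of $F$ is at least two, and \ref{sqzero} applies.

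(iii) If $J$ is generated by a regular sequence, take $T=P$. Otherwise $\pd_P(R)=2$, and the minimal resolution $F$ of $R$ has the form
\[
0\longrightarrow P^m\xrightarrow{\ \varphi\ }P^{m+1}\longrightarrow P .
\]
By the Hilbert--Burch theorem, $J=a\,I_m(\varphi)$ for a homogeneous regular element $a$. The complex $F$ has a unique DG algebra structure, in which the coefficients of the products $F_1\times F_1\to F_2$ are $\pm a$ times minors of $\varphi$ of size $m-1$; see \cite[2.1.2]{Av2}. These coefficients are nonunits unless $m=1$ and $a$ is a unit. In that case $J$ is generated by a regular sequence, which we have excluded. Hence $K\simeq k\ltimes V$ with $\dim_kV=2m+1$, and \ref{sqzero} applies with $T=R$.

For the last assertion take $P=B$ and $T=R$. Then $K\simeq A=R/\fn R$, and $K^{\vee}$ is the canonical module of $A$. By hypothesis, the socle of some graded syzygy $Z$ of $K^{\vee}$ is not contained in $A_+Z$. Both submodules are graded, so a twist of $k$ is a graded summand of $Z$.
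\end{proof}

\begin{prop}\label{bounded}
Let $R$ be admissible, and let $L$ be a graded $R$-module with $\Ext^i_R(L,L\oplus R)=0$ for all $i\ge1$. Then $k\lot_RL$ has bounded weights.
\end{prop}

\begin{proof}
Write $R=T/(f_1,\dots,f_c)$ as in Definition \ref{adm}. We first prove that $k\lot_TL$ has bounded weights.

Let $X=K\lot_TL\simeq k\lot_PL$. The complex $B\lot_PL$ is the Koszul complex of $L$ on $x_1,\dots,x_n$. Its homology is finite over $B$, so it has bounded weights. Applying $k\lot_B-$ does not introduce new weights, so $X$ has bounded weights as well.

Consider the class $\mathcal C$ of DG $K$-modules $E$ such that $\RHom_K(X,E)$ has weights bounded below. It is a thick subcategory that is closed under twists. It contains $K^{\vee}$, since $\RHom_K(X,K^{\vee})\simeq\Hom_k(X,k)$. We claim that it also contains $K$.

Up to a shift and a twist, $\RHom_T(R,T)$ is isomorphic to $R$. Hence, up to the same shift and twist, $\RHom_T(L,T)$ is isomorphic to $\RHom_R(L,R)\simeq\Hom_R(L,R)$. In particular, its weights are bounded below. Tensoring a $B$-free resolution of $k$ with the Koszul complex on $x_1,\dots,x_n$ gives a $P$-free resolution of $k$ whose generators lie in finitely many weights. It follows that the complex
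\begin{equation}\tag{\ref{bounded}.1}
\RHom_P\bigl(k,\RHom_T(L,T)\bigr)\simeq\RHom_T(X,T)\simeq\RHom_K\bigl(X,\RHom_T(K,T)\bigr)
\end{equation}
has weights bounded below.

As $T$ is perfect over $P$, the base change morphism of DG $K$-modules
\[
\RHom_P(k,P)\otimes_kK\longrightarrow\RHom_T(K,T)
\]
is a quasi-isomorphism; compare \cite{AFL}. The complex of $k$-vector spaces $\RHom_P(k,P)$ has nonzero homology. So a shift and twist of $K$ is a direct summand of $\RHom_T(K,T)$, and (\ref{bounded}.1) proves the claim.

Since $K$ is dually dominant, we conclude that $k\in\mathcal C$. In other words, $\RHom_K(X,k)\simeq\RHom_T(L,k)$ has weights bounded below. Dually, the weights of $k\lot_TL$ are bounded above. They are bounded below because $L$ is finitely generated.

We now pass from $T$ to $R$. The complex $R\lot_TL$ is bounded, each of its homology modules is a direct sum of twists of $L$, and its zeroth homology is $L$. As $\Ext^i_R(L,L)=0$ for all $i\ge2$, all its truncation triangles split. Thus $L$ is a direct summand of $R\lot_TL$ in the derived category of graded $R$-modules. Consequently $k\lot_RL$ is a direct summand of $k\lot_TL$.
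\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{quot}}

Our argument produces a complex over $B$ rather than a module. The following version of a standard syzygy argument shows that this does no harm.

\begin{lem}\label{complexes}
Assume that $B$ satisfies {\rm(AR)}. Let $N$ be a complex with finitely generated total homology and $\hh_i(N)=0$ for $i<0$. If $\Ext^i_B(N,N\oplus B)=0$ for all $i\ge1$, then $N$ is quasi-isomorphic to a free module in degree zero.
\end{lem}

\begin{proof}
We may assume that $N$ is a nonzero minimal complex of finite free modules. Choose $s\ge0$ with $\hh_i(N)=0$ for all $i>s$. Then $N_{\ge s}\simeq C[s]$ for a module $C$, and
\begin{equation}\tag{\ref{complexes}.1}
\Ext^i_B(C,D)\cong\Ext^{i+s}_B(N,D)\qquad\text{for all $i\ge1$ and all modules $D$.}
\end{equation}
In particular, $\Ext^i_B(C,B)=0$ for all $i\ge1$.

The subcomplex $N_{<s}$ is an iterated extension of complexes $B[j]$ with $j\ge0$. Hence $\Ext^i_B(N,N_{<s})=0$ for all $i\ge1$. The exact sequence $0\to N_{<s}\to N\to N_{\ge s}\to0$ then gives $\Ext^i_B(N,C[s])=0$ for all $i\ge1$. By (\ref{complexes}.1), this says that $\Ext^i_B(C,C)=0$ for all $i\ge1$.

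So $C$ is free and $N$ is bounded. Let $p$ be the largest integer with $N_p\ne0$. Minimality gives $\Ext^p_B(N,B)\ne0$, whence $p=0$.
\end{proof}

\begin{cor}\label{descent}
Let $B\to S$ be a local homomorphism of finite flat dimension. If $S$ satisfies {\rm(AR)}, then so does $B$.
\end{cor}

\begin{proof}
Suppose $\Ext^i_B(M,M\oplus B)=0$ for all $i\ge1$, and set $N=S\lot_BM$. Finite flat dimension implies that $N$ has bounded homology and that
\[
\RHom_S(N,N\oplus S)\simeq S\lot_B\RHom_B(M,M\oplus B).
\]
The right side has no cohomology in positive degrees. By Lemma \ref{complexes}, $N$ is a free module in degree zero. The minimal resolution of $M$ stays minimal over $S$, so $M$ is free.
\end{proof}

The next proposition is the induction on weights. It is the bound from Section 3 that gives the induction a place to start.

\begin{prop}\label{induction}
Assume that $\pd_B(R_i)<\infty$ for all $i$. Let $L$ be a graded $R$-module such that $N=B\lot_RL$ has bounded weights and $\Ext^i_R(L,L\oplus R)=0$ for all $i\ge1$. Then $N$ has bounded homology, and $\Ext^i_B(N,N\oplus B)=0$ for all $i\ge1$.
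\end{prop}

\begin{proof}
Let $G$ be the minimal graded free resolution of $L$. Then $N=G/R_+G$ is a direct sum of minimal complexes $N^{(j)}$ of finite free $B$-modules, where $N^{(j)}$ is the part of weight $j$. By hypothesis and minimality, only finitely many $N^{(j)}$ are nonzero. For each $i$, fix a finite $B$-free resolution $F^{(i)}$ of $R_i$.

The weight $j$ part of $G$ is quasi-isomorphic to $L_j$. The subcomplexes $R_{\ge i}G$ induce a finite filtration on it, with quotients
\[
R_i\otimes_BN^{(j-i)}\simeq F^{(i)}\otimes_BN^{(j-i)}\qquad(i\ge0).
\]
The quotient for $i=0$ is $N^{(j)}$. Induction on $j$ now shows that each $N^{(j)}$ has bounded homology.

Next set $E=G\oplus R$ and $\overline E=E/R_+E=N\oplus B$. Write $H^{(w)}$ for the weight $w$ part of $\Hom_B(N,\overline E)$. Since $N$ and $\overline E$ occupy finitely many weights, $H^{(w)}=0$ for $w\ll0$. We prove by ascending induction on $w$ that $H^{(w)}$ has no cohomology in positive degrees.

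There is an exact sequence of complexes
\begin{equation}\tag{\ref{induction}.1}
0\longrightarrow\Hom_R(G,R_+E)_w\longrightarrow\Hom_R(G,E)_w\longrightarrow H^{(w)}\longrightarrow0 .
\end{equation}
The middle term computes $\Ext_R(L,L\oplus R)_w$, so it has no cohomology in positive degrees.

The left term is filtered by the subcomplexes $\Hom_R(G,R_{\ge i}E)_w$ for $i\ge1$. These vanish for $i\gg0$, because the generators of $G$ lie in finitely many weights. The quotients of the filtration are
\[
\Hom_B(N,R_i\otimes_B\overline E)_w\simeq F^{(i)}\otimes_BH^{(w-i)}\qquad(i\ge1).
\]
Here we use that $N$ and $\overline E$ are complexes of free modules in nonnegative homological degrees. Each $F^{(i)}$ is a bounded complex of free modules in nonnegative homological degrees. So, by the induction hypothesis, none of these quotients has cohomology in positive degrees. The same then holds for the left term of (\ref{induction}.1), and the long exact sequence gives it for $H^{(w)}$.
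\end{proof}

\begin{thm}\label{general}
Let $R$ be admissible. Let $S$ be $R_{\fM}$ or, if $B$ is complete, the completion of $R_{\fM}$.
\begin{enumerate}[\rm(a)]
\item Let $M$ be an $S$-module with $\Ext^i_S(M,M\oplus S)=0$ for all $i\ge1$. Then $N=B\lot_SM$ has bounded homology, and $\Ext^i_B(N,N\oplus B)=0$ for all $i\ge1$.
\item The ring $S$ satisfies {\rm(AR)} if and only if $B$ does.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $B'$ and the graded $R'$-module $L$ as in Proposition \ref{gradable}. For $i\ge1$, the finitely generated graded module $\Ext^i_{R'}(L,L\oplus R')$ becomes zero after tensoring with $S'$, so it is zero.

The ring $R'$ is admissible over $B'$. By Proposition \ref{bounded}, the generators of the minimal resolution of $L$ lie in finitely many weights. So Proposition \ref{induction} applies to
\[
N'=B'\lot_{R'}L\simeq B'\lot_{S'}(S'\otimes_SM)\simeq B'\otimes_BN .
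\]
As $B'$ is faithfully flat over $B$, the homology of $N$ is bounded. It is therefore finitely generated, and flat base change gives
\[
B'\otimes_B\Ext^i_B(N,N\oplus B)\cong\Ext^i_{B'}(N',N'\oplus B')=0\qquad\text{for all } i\ge1 .
\]

(b) Suppose that $B$ satisfies (AR), and let $M$ be as in (a). By Lemma \ref{complexes}, $N$ is a free $B$-module in degree zero. Then $\Tor^S_1(k,M)=\hh_1(k\lot_BN)=0$, so $M$ is free. The converse follows from Corollary \ref{descent}.
\end{proof}

The ring $B'$ served only to prove a vanishing statement, which descends to $B$. At no point do we need $B'$ to satisfy (AR).

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{examples} with Theorem \ref{general}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
In both cases $\pd_B(B/I)<\infty$, so (AR) descends from $B/I$ to $B$ by Corollary \ref{descent}. Assume now that $B$ satisfies (AR).

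We first find a polynomial ring $P=B[x_1,\dots,x_n]$, an admissible quotient $R=P/J$, and elements $b_1,\dots,b_n\in\fn$ with the following property: if $P$ acts on $B$ through $x_i\mapsto b_i$, then
\begin{equation}\tag{\ref{quot}.1}
R\lot_PB\simeq B/I .
\end{equation}

In case (ii), elementary row and column operations allow us to assume that the entries of the matrix lie in $\fn$. Take the $b_i$ to be these entries, and let $J$ be the ideal of maximal minors of the generic matrix. Then $R$ is flat over $B$. Its fibre is $k$ if $p=1$. For $p\ge2$ the fibre is defined by an ideal with a linear resolution, and so is Golod \cite{BF}. The grade hypothesis ensures that the Eagon--Northcott complex stays acyclic under specialization, which gives (\ref{quot}.1).

In case (i), we may assume that $\pd_B(B/I)=2$, since otherwise $I$ is zero or is covered by (ii). Write $I=a\,I_m(\varphi)$, where $\varphi$ is the last map in the minimal resolution of $B/I$. Let $Y$ be a generic matrix of the same size as $\varphi$. If $a$ is a unit, take $J=I_m(Y)$. If not, take $J=y\,I_m(Y)$ for one more variable $y$. Then $\pd_P(R)=2$, and the resolution of $R$ specializes to that of $B/I$ under $Y\mapsto\varphi$ and $y\mapsto a$. This gives (\ref{quot}.1). In both cases $R$ is admissible by Proposition \ref{examples}.

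Let $S$ be the completion of $R_{\fM}$. It satisfies (AR) by Theorem \ref{general}. By (\ref{quot}.1), the sequence $\underline z=x_1-b_1,\dots,x_n-b_n$ is $S$-regular, and $S/(\underline z)\cong B/I$.

Let $M$ be a $B/I$-module with $\Ext^i_{B/I}(M,M\oplus B/I)=0$ for all $i\ge1$. Since $S$ is complete and $\Ext^2_{B/I}(M,M)=0$, the lifting theorem \cite[1.7]{ADS} provides an $S$-module $\widetilde M$ such that $\underline z$ is $\widetilde M$-regular and $\widetilde M/\underline z\widetilde M\cong M$. Then
\[
\Ext^i_S\bigl(\widetilde M,(\widetilde M\oplus S)\otimes_SS/(\underline z)\bigr)\cong\Ext^i_{B/I}(M,M\oplus B/I)=0\qquad\text{for all } i\ge1 .
\]
Applying Nakayama's lemma to one element of $\underline z$ at a time, we get $\Ext^i_S(\widetilde M,\widetilde M\oplus S)=0$ for all $i\ge1$. So $\widetilde M$ is free, and hence so is $M$.
\end{proof}

\begin{eg}
Let $P=B[x_1,\dots,x_n]$ be standard graded. Let $d\ge3$, and let $U$ be any $B$-module direct summand of $P_d$. The local ring $R=P/(U+P_{>d})$ is free over $B$. Its fibre is Golod by \cite{Lo}, since the defining ideal of the fibre lies between the $d$th and the $(2d-2)$nd power of the ideal of the variables. Thus $R$ satisfies (AR) whenever $B$ does, however the equations in $U$ depend on $B$. Since Theorem \ref{main} places no condition on the base, this construction can be iterated, and combined with the other constructions in that theorem.
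\end{eg}

\begin{rmk}\label{limits}
Our results do not cover Gorenstein fibres other than complete intersections. For such a fibre, $K^{\vee}$ is a shift and twist of $K$, so the argument of Proposition \ref{bounded} does not reach $k$.

They also do not cover idealizations $B\ltimes W$ with $\pd_B(W)=\infty$, such as the Gorenstein ring $B\ltimes\omega_B$ over a non-Gorenstein Cohen--Macaulay ring $B$. In that case the left term of (\ref{induction}.1) involves $\Ext_B(N,W\lot_BN)$, and the induction hypothesis gives no control over it.
\end{rmk}

\section*{Appendix: a remark on a condition for hypersurfaces}

In \cite[1.4]{CLMS}, the Huneke--Wiegand conjecture for complete intersection domains is deduced from the following condition, whose validity is left open there. Let $T$ be a local hypersurface domain, and suppose that $M$ and $M\otimes_T\Ext^{c-1}_T(M,T)$ are Cohen--Macaulay of grade $c-1$. The condition asserts that $\pd_T(M)<\infty$.

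The condition fails for every $c\ge2$. Take
\[
T=k[\![x,y,z,w_1,\dots,w_{c-2}]\!]/(xy-z^2)\qquad\text{and}\qquad M=T/(x,z,w_1,\dots,w_{c-2})\cong k[\![y]\!].
\]
Then $T$ is a hypersurface domain of dimension $c$, and $M$ is Cohen--Macaulay of grade $c-1$. The module $\Ext^{c-1}_T(M,T)$ is the canonical module of $k[\![y]\!]$, so $M\otimes_T\Ext^{c-1}_T(M,T)\cong M$. On the other hand, $y$ is $M$-regular and $M/yM\cong k$. Since $T$ is not regular, $\pd_T(M)=\infty$.

\end{document}
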